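# A short proof of global existence and the quasi-geostrophic limit for the non-dispersive rotating Boussinesq system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chemin and Charve proved global well-posedness and convergence to the quasi-geostrophic system for the viscous rotating Boussinesq equations on $\mathbb R^3$ with equal Rossby and Froude numbers. We give a short, self-contained proof of Charve's two theorems, for arbitrary viscosity and diffusivity. The enstrophy decreases while the oscillating part is small. One ordinary stability estimate then gives both theorems: we compare the solution first with its own translate by half a period, and then with the limit flow plus a corrector. The argument removes an extra regularity assumption and reaches the endpoint norm. A supplement replaces the exponential smallness conditions for global existence by polynomial ones.

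## 1. Introduction

For fields $U=(v,\theta):\mathbb R^3\to\mathbb R^4$ we write $\nabla=(\partial_1,\partial_2,\partial_3,0)$, so that $\operatorname{div}U=\operatorname{div}v$ and $U\cdot\nabla=v\cdot\nabla$. We study

$$
\partial_tU+U\cdot\nabla U-LU+\varepsilon^{-1}\mathcal AU=-\varepsilon^{-1}\nabla\Phi,\qquad \operatorname{div}U=0,\qquad U(0)=U_0,
\tag{PE}
$$

where $LU=(\nu\Delta v,\nu'\Delta\theta)$ with $\nu,\nu'>0$, and $\mathcal AU=(-v^2,v^1,\theta,-v^3)$.

The potential vorticity of $U$ is $\Omega(U)=\partial_1v^2-\partial_2v^1-\partial_3\theta$. A divergence-free field splits into a *quasi-geostrophic part* $\mathcal QU=\mathcal A\nabla\Delta^{-1}\Omega(U)$ and an *oscillating part* $\mathcal PU=U-\mathcal QU$. The limit system as $\varepsilon\to0$ is

$$
\partial_t\omega+V\cdot\nabla\omega=\Gamma\omega,\qquad V=\mathcal A\nabla\Delta^{-1}\omega,\qquad \Gamma=\nu\partial_1^2+\nu\partial_2^2+\nu'\partial_3^2.
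\tag{QG}
$$

**Notation.** Put $\mu=\min(\nu,\nu')$ and $M=\max(\nu,\nu')$. The norm and inner product of $\dot H^s$ are $\|\cdot\|_s$ and $(\cdot,\cdot)_s$. The space $\dot E^s_T=C([0,T];\dot H^s)\cap L^2(0,T;\dot H^{s+1})$ has the norm

$$
\|f\|_{\dot E^s_T}^2=\sup_{[0,T]}\|f\|_s^2+\mu\int_0^T\|f\|_{s+1}^2\,dt,
$$

and we omit $T$ when it is infinite. Initial data are always divergence-free, and we set

$$
a=\|U_0\|_0,\qquad b=\|U_0\|_1,\qquad R=ab/\mu^2,\qquad W=\mathcal PU,\qquad W_0=\mathcal PU_0 .
$$

All constants $C,c$, with or without subscripts, are absolute. In particular they do not depend on $\varepsilon,\nu,\nu'$.

### Previous results

Chemin [5] proved global existence and convergence for well-prepared data when $\nu$ and $\nu'$ are close. Iftimie [8] treated the inviscid problem. The system has no dispersion, and for general data the quasi-geostrophic approximation can fail; see [9]. The best results we know for (PE) are the following two theorems of Charve [4], valid for all $\nu,\nu'>0$.

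**(A)** There is a constant $K$ such that, if $U_0\in H^1$ and

$$
\|W_0\|_{-1}\le\frac{\mu^4e^{-KR}}{K^2b^3},\qquad
\varepsilon\le\frac{\mu^4e^{-KR}}{K^2b^4(\|U_0\|_{1/2}+M)},
\tag{1}
$$

then (PE) has a unique global solution in $\dot E^1$, and $\|U\|_{\dot E^1}\le2b$.

**(B)** Let $U_{0,\varepsilon}$ be bounded in $H^1$. Suppose that $\mathcal QU_{0,\varepsilon}\to V_0$ in $\dot H^1$, and that $\mathcal PU_{0,\varepsilon}$ tends to $0$ in $\dot H^{-1}$ and is bounded in $\dot H^{1+\delta}$ for some $\delta>0$. Then $\mathcal PU_\varepsilon\to0$ in $\dot E^s$ for $-1\le s<1$, and $\mathcal QU_\varepsilon\to V$ in $\dot E^s$ for $0<s\le1$. Here $V$ is the global solution of (QG) with datum $V_0$.

### Results

**Theorem 1.** *There is a constant $C_*$ such that, if $U_0\in H^1$ and $\eta:=\|W_0\|_{-1}+\varepsilon Mb$ satisfies*

$$
\eta\,b^3\le C_*^{-1}\mu^4e^{-C_*R},
\tag{2}
$$

*then (PE) has a unique global solution $U\in\dot E^1$. Moreover,*

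$$
\|U\|_{\dot E^0}\le\sqrt2\,a,\qquad \|U\|_{\dot E^1}\le\sqrt2\,b,\qquad \|W\|_{\dot E^{-1}}\le C\eta e^{CR}.
$$

**Theorem 2.** *Let $U_{0,\varepsilon}$ be bounded in $H^1$. Suppose that $\mathcal PU_{0,\varepsilon}\to0$ in $\dot H^{-1}$ and $U_{0,\varepsilon}\to V_0=\mathcal QV_0$ in $\dot H^1$. Then (1) and (2) hold for small $\varepsilon$, the system (QG) has a unique global solution $V\in\dot E^0\cap\dot E^1$ with datum $V_0$, and*

$$
U_\varepsilon\to V\ \text{ in }\dot E^s\quad(0<s\le1),\qquad
\mathcal PU_\varepsilon\to0\ \text{ in }\dot E^s\quad(-1\le s\le1).
$$

Condition (1) with $K=\max(2,C_*)$ implies (2), so Theorem 1 contains (A). The hypotheses of (B) give $\mathcal PU_{0,\varepsilon}\to0$ in $\dot H^1$ by interpolation, so Theorem 2 contains (B). It needs no regularity beyond $H^1$, and it includes the endpoint $s=1$ for the oscillating part.

The method also gives the following improvement, which is not needed for Theorems 1 and 2.

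**Theorem 3.** *There is $c>0$ such that, if $U_0\in H^1$ and*

$$
\|W_0\|_0\,b\le c\mu^2,\qquad \varepsilon\,(M+ab/\mu)\,b^4\le c\mu^4,
$$

*then (PE) has a unique global solution in $\dot E^1$, and $\|U\|_{\dot E^1}\le\sqrt2\,b$.*

### What is simpler, and what is borrowed

The proof of (A) in [4] uses the Leray and Fujita–Kato theories and propagation of regularity. It combines a Gronwall estimate for the time-differentiated system with another for the enstrophy, in a bootstrap on $\int\|W\|_{3/2}^2\,dt$. Here the enstrophy is monotone (Lemma 1). Also $2W(t)\approx U(t)-U(t+\pi\varepsilon)$ is a difference of two solutions, so the usual stability estimate (Lemma 2) keeps it small.

The proof of (B) in [4] imports global existence for (QG) from [2]. It works with the potential vorticity equation, which contains the third-order term $(\nu-\nu')\Delta\partial_3\theta_{\rm osc}$. That term is handled by a frequency splitting and three further high-frequency energy estimates. Here convergence is a second application of Lemma 2, and global existence for (QG) is the case $W=0$ of Lemma 1. We use no frequency decomposition, no differentiated system, and no separate evolution equation for $W$ or $\Omega(U)$.

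Several ideas come from earlier work. Controlling $W$ by the time variation of $U$ is Chemin's idea [5]; he uses $\partial_tU$. The vanishing of the purely quasi-geostrophic term in Lemma 1 is Charve's observation [3, 4], which we reprove by a trace identity. Viewing (QG) as a forced version of (PE) appears in [2]. The corrector is an elementary case of Schochet's method [10], adapted to parabolic equations by Gallagher [7]. No result of these papers is used below.

## 2. Preliminaries

Besides interpolation, we use the Sobolev and Agmon inequalities on $\mathbb R^3$:

$$
\|f\|_{L^3}\le C\|f\|_{1/2},\qquad \|f\|_{L^6}\le C\|f\|_1,\qquad
\|f\|_{L^\infty}^2+\|\nabla f\|_{L^3}^2\le C\|f\|_1\|f\|_2 .
\tag{3}
$$

### 2.1. The equations

The matrix $\mathcal A$ satisfies $\mathcal A^T=-\mathcal A$ and $\mathcal A^2=-I$. At a frequency $\xi=(\xi_1,\xi_2,\xi_3,0)\neq0$ we therefore have the orthogonal splitting

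$$
\mathbb R^4=\mathbb R\xi\ \oplus\ \mathbb R\mathcal A\xi\ \oplus\ \{\xi,\mathcal A\xi\}^\perp .
$$

The multiplier $\mathcal Q$ projects onto the second summand. We extend $\mathcal P$ to all fields as the projection onto the third, so that $\mathbb P=\mathcal P+\mathcal Q$ is the Leray projector.

The matrix $\mathcal A$ exchanges the first two summands and preserves the third. Hence $J:=\mathcal A\mathcal P=\mathcal P\mathcal A$ is skew-adjoint, $J^2=-\mathcal P$, and for divergence-free $U$,

$$
\mathbb P\mathcal AU=JU,\qquad e^{-\tau J}U=\mathcal QU+(\cos\tau)\,\mathcal PU-(\sin\tau)\,\mathcal A\mathcal PU .
\tag{4}
$$

Eliminating the pressure, (PE) becomes

$$
\partial_tU+\varepsilon^{-1}JU=N(U),\qquad N(U):=LU-\mathbb P(U\cdot\nabla U).
\tag{5}
$$

Since $\|U\cdot\nabla U\|_{-1}\le\|U\|_{L^3}\|U\|_{L^6}$ and $\|U\cdot\nabla U\|_0\le\|U\|_{L^3}\|\nabla U\|_{L^6}$, we have

$$
\|N(U)\|_s\le\big(M+C\|U\|_{1/2}\big)\|U\|_{s+2},\qquad s=-1,0.
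\tag{6}
$$

A quasi-geostrophic field $V=\mathcal A\nabla\phi$ has Jacobian matrix $\mathcal AS$, where $S=\nabla^2\phi$ is a symmetric $4\times4$ matrix. As $\mathcal A$ is skew-symmetric,

$$
\operatorname{tr}(\mathcal AS^2)=\operatorname{tr}(\mathcal AS^3)=0.
\tag{7}
$$

Using $\Omega(U)=-\operatorname{div}(\mathcal AU)$, we find $\Omega(V)=\Delta\phi$, $\Omega(LV)=\Gamma\Delta\phi$, and

$$
\Omega(V\cdot\nabla V)=V\cdot\nabla\Delta\phi+\operatorname{tr}(\mathcal AS^2)=V\cdot\nabla\Delta\phi .
$$

Thus (QG) is equivalent to

$$
\partial_tV=\mathcal QN(V),\qquad V=\mathcal QV.
\tag{8}
$$

### 2.2. Local solutions

The classical local theory in $H^1$ applies to both (5) and (8). Indeed, their linear parts are $\Lambda=L-\varepsilon^{-1}J$ on the range of $\mathbb P$ and $\Lambda=\mathcal QL$ on the range of $\mathcal Q$. Both are Fourier multipliers with $(\Lambda U,U)_s\le-\mu\|U\|_{s+1}^2$. So the solution of $\partial_tU=\Lambda U+f$ satisfies

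$$
\|U\|_{\dot E^1_T}\le C\big(\|U_0\|_1+\mu^{-1/2}\|f\|_{L^2_TL^2}\big).
$$

By (3) we also have $\|X\cdot\nabla Y\|_{L^2_TL^2}\le C(T/\mu)^{1/4}\|X\|_{\dot E^1_T}\|Y\|_{\dot E^1_T}$.

Picard iteration gives a maximal solution on $[0,T^*)$, unique in $\dot E^1_T$ for each $T<T^*$, and $T^*=\infty$ if $\|U(t)\|_1$ stays bounded. Since the datum and the source are square integrable, $U\in C([0,T];H^1)$ and $\partial_tU\in L^2_TL^2$. This justifies the energy identities below. The first of them gives

$$
\|U(t)\|_0^2+2\mu\int_0^t\|U\|_1^2\le a^2 .
\tag{9}
$$

### 2.3. Two energy estimates

**Lemma 1.** *Every divergence-free $U\in H^2$ satisfies*

$$
|(U\cdot\nabla U,U)_1|\le C_0\|\mathcal PU\|_{1/2}\|U\|_2^2 .
$$

*Proof.* Let $G=(\partial_jU^i)_{i,j}$ be the Jacobian matrix. Since $\operatorname{div}U=0$,

$$
(U\cdot\nabla U,U)_1=\sum_k\int(\partial_kU\cdot\nabla U)\cdot\partial_kU=\int\operatorname{tr}(G^TG^2).
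$$

Expand this cubic form using $U=Q+W$, where $Q=\mathcal QU$. The Jacobian of $Q$ is $\mathcal AS$, so the term containing only $Q$ has integrand $\operatorname{tr}(S^2\mathcal AS)$. This vanishes by (7).

Every other term has the form $\int\partial W\,\partial X\,\partial Y$ with $X,Y\in\{Q,W\}$. Integrating by parts to remove the derivative from $W$, we bound it by

$$
\|W\|_{L^3}\big(\|X\|_2\|\nabla Y\|_{L^6}+\|\nabla X\|_{L^6}\|Y\|_2\big)\le C\|W\|_{1/2}\|U\|_2^2.\qquad\square
$$

Put $c_0=1/(2C_0)$. For a solution of (5) or (8), call $T<T^*$ **admissible** if $\|W\|_{1/2}\le c_0\mu$ on $[0,T]$. On such an interval Lemma 1 gives

$$
\frac{d}{dt}\|U\|_1^2+2(-LU,U)_1\le\mu\|U\|_2^2\le(-LU,U)_1 .
$$

Hence $\|U(t)\|_1$ is nonincreasing, and

$$
\|U(t)\|_1^2+\int_0^t(-LU,U)_1\le b^2\qquad(t\le T).
\tag{10}
$$

Together with (9) and the Cauchy–Schwarz inequality, this yields

$$
\|U\|_{\dot E^0_T}\le\sqrt2\,a,\qquad \|U\|_{\dot E^1_T}\le\sqrt2\,b,\qquad \int_0^T\|U\|_1\|U\|_2\le\mu R .
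\tag{11}
$$

Since $\|W(t)\|_{1/2}$ is continuous and (10) prevents blow-up, we obtain the following.

**Continuation principle.** *If $\|W(T)\|_{1/2}\le c_0\mu/2$ for $T=0$ and for every admissible $T$, then $T^*=\infty$ and every $T$ is admissible.*

For (8) we have $W=0$. So (QG) is globally well posed for data in $H^1$, and its solutions satisfy (11) with $T=\infty$.

**Lemma 2.** *Let $s=\pm1$, and let $X,Y\in\dot E^0_T\cap\dot E^1_T$ be divergence-free. Suppose that $D=X-Y$ belongs to $\dot E^s_T$ and solves*

$$
\partial_tD+\varepsilon^{-1}JD=N(X)-N(Y)+f,
$$

*where $f\in L^2_TL^2$, and $f=0$ if $s=-1$. Then, with $m=\|X\|_1\|X\|_2+\|Y\|_1\|Y\|_2$,*

$$
\|D\|_{\dot E^s_T}\le C\big(\|D(0)\|_s+\mu^{-1/2}\|f\|_{L^2_TL^2}\big)\exp\Big(\frac C\mu\int_0^Tm\Big).
$$

*Proof.* Write

$$
B=X\cdot\nabla X-Y\cdot\nabla Y=X\cdot\nabla D+D\cdot\nabla Y=\sum_j\partial_j(X^jD+D^jY).
$$

By (3), $\|B\|_0\le C\sqrt m\,\|D\|_1$ and $\|B\|_{-1}\le C\sqrt m\,\|D\|_0$. For both values of $s$ this gives $|(B,D)_s|\le C\sqrt m\,\|D\|_s\|D\|_{s+1}$. Pair the equation with $D$ in $\dot H^s$. The term with $J$ vanishes, and Young's inequality gives

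$$
\frac d{dt}\|D\|_s^2+\mu\|D\|_{s+1}^2\le\frac C\mu\big(m\|D\|_s^2+\|f\|_0^2\big).
$$

Gronwall's lemma concludes the proof. $\square$

## 3. Global existence: proof of Theorem 1

The group $e^{-\tau J}$ is isometric on each $\dot H^s$ and commutes with $\mathcal P$. For $s=-1,0$, Duhamel's formula for (5) therefore gives

$$
\|U(t+\tau)-e^{-\tau J/\varepsilon}U(t)\|_s\le\int_t^{t+\tau}\|N(U)\|_s ,
\tag{12}
$$

$$
\|W(t+\tau)\|_s\le\|W(t)\|_s+\int_t^{t+\tau}\|N(U)\|_s .
\tag{13}
$$

By (4) and (6), it also shows that $U-U_0$ is continuous with values in $\dot H^{-1}$, because $W_0\in\dot H^{-1}$.

Let $T$ be admissible and put $h=\pi\varepsilon$. On $[0,T]$ we have $\|U\|_{1/2}\le\sqrt{ab}=\mu\sqrt R\le Me^R$. So (6) and (11) give

$$
h\,\|N(U)\|_{\dot E^{-1}_T}\le C\varepsilon Mb\,e^R\le C\eta e^R .
\tag{14}
$$

Suppose first that $T>h$, and set

$$
D(t)=U(t)-U(t+h),\qquad 0\le t\le T-h.
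$$

By (4), half a period reverses the oscillating part: $e^{-\pi J}U=U-2W$. Hence (12), Minkowski's inequality and (14) give

$$
\|D-2W\|_{\dot E^{-1}_{T-h}}\le C\eta e^R .
\tag{15}
$$

In particular, $\|D(0)\|_{-1}\le C\eta e^R$.

Since (5) is autonomous, $D$ is the difference of two solutions. Lemma 2 with $s=-1$, together with (11), gives $\|D\|_{\dot E^{-1}_{T-h}}\le C\eta e^{CR}$. Using (15) again,

$$
\|W\|_{\dot E^{-1}_{T-h}}\le C\eta e^{CR}.
\tag{16}
$$

By (13) and (14), $\|W\|_{-1}$ grows by at most $C\eta e^R$ on any subinterval of $[0,T]$ of length at most $h$. Thus, whether or not $T>h$, we have $\|W(T)\|_{-1}\le C_1\eta e^{C_1R}$ for some absolute $C_1\ge1$.

Choose $C_*=C_1\max\{1,(2/c_0)^4\}$. By interpolation and (2),

$$
\|W(T)\|_{1/2}^4\le\|W(T)\|_{-1}\|W(T)\|_1^3\le C_1\eta\,b^3e^{C_1R}\le(c_0\mu/2)^4 .
$$

The same bound holds at $T=0$, since $\|W_0\|_{-1}\le\eta$. By the continuation principle the solution is global. Letting $T\to\infty$ in (11) and (16) completes the proof. $\square$

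## 4. Convergence: proof of Theorem 2

The data are bounded in $H^1$ and $\|\mathcal PU_{0,\varepsilon}\|_{-1}\to0$. So (1) and (2) hold for small $\varepsilon$, and Theorem 1 gives

$$
\mathcal PU_\varepsilon\to0\quad\text{in }\dot E^{-1}.
\tag{17}
$$

By weak compactness, $V_0\in L^2$. Section 2.3 provides the unique global solution $V\in\dot E^0\cap\dot E^1$ of (8), and $N(V)\in L^2(\mathbb R_+;L^2)$ by (6). Let $\bar R$ bound the quantity $R$ for $V_0$ and for all the $U_{0,\varepsilon}$.

Fix any $g\in C_c^\infty((0,\infty)\times\mathbb R^3;\mathbb R^4)$, and set

$$
Z=Jg,\qquad V_\varepsilon=V-\varepsilon Z .
$$

The field $Z$ is divergence-free and belongs to $C_c^\infty((0,\infty);H^k)$ for every $k$. Hence $V_\varepsilon(0)=V_0$, and $V_\varepsilon\to V$ in $\dot E^0\cap\dot E^1$.

Since $JV=0$ and $J^2=-\mathcal P$, we have $\varepsilon^{-1}JV_\varepsilon=\mathcal Pg$. Also $\partial_tV=N(V)-\mathcal PN(V)$ by (8). Therefore

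$$
\partial_tV_\varepsilon+\varepsilon^{-1}JV_\varepsilon=N(V_\varepsilon)+\mathcal P\big(g-N(V)\big)+\varepsilon r_\varepsilon ,
$$

where

$$
r_\varepsilon=LZ-\partial_tZ-\mathbb P\big(V\cdot\nabla Z+Z\cdot\nabla V-\varepsilon Z\cdot\nabla Z\big)
$$

is bounded in $L^2(\mathbb R_+;L^2)$ as $\varepsilon\to0$.

Apply Lemma 2 with $s=1$, $X=U_\varepsilon$ and $Y=V_\varepsilon$. The initial difference tends to $0$ in $\dot H^1$, and $\limsup_{\varepsilon\to0}\int_0^\infty m\le2\mu\bar R$ by (11). Thus

$$
\limsup_{\varepsilon\to0}\|U_\varepsilon-V\|_{\dot E^1}\le C\mu^{-1/2}e^{C\bar R}\,\|g-N(V)\|_{L^2(\mathbb R_+;L^2)} .
$$

The left side does not depend on $g$, and test functions are dense in $L^2$. Hence $U_\varepsilon\to V$ in $\dot E^1$.

Interpolation with the uniform bound in $\dot E^0$ gives convergence in $\dot E^s$ for $0<s\le1$. Finally, $\mathcal PU_\varepsilon=\mathcal P(U_\varepsilon-V)\to0$ in $\dot E^1$, and interpolation with (17) covers $-1\le s\le1$. $\square$

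This completes the proof of (A) and (B).

## 5. Supplement: proof of Theorem 3

The exponential in (2) comes from Gronwall's lemma. We avoid it by adding the energies of two half-period differences taken a quarter period apart, since their leading nonlinear terms cancel. The cancellation is a pointwise form of the known fact that resonant wave interactions do not force the quasi-geostrophic mode [1, 6].

Put $n^2=(M+ab/\mu)b^2$ and let $T$ be admissible. We claim that

$$
\|W(t)\|_0\le\|W_0\|_0+Cn\sqrt\varepsilon\qquad(0\le t\le T).
\tag{18}
$$

Under the hypotheses of Theorem 3, this gives $\|W(t)\|_{1/2}^2\le b\|W(t)\|_0\le(c+C\sqrt c)\mu^2$. The same bound holds at $t=0$ by assumption. For small $c$, the continuation principle and (11) then prove the theorem. It remains to prove (18).

**Four samples per period.** We have

$$
\|LU\|_0^2\le M(-LU,U)_1,\qquad \|U\cdot\nabla U\|_0\le Cb\|U\|_{3/2},\qquad \|U\|_{3/2}^2\le\|U\|_1\|U\|_2 .
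$$

So (10) and (11) give

$$
\int_0^T\big(\|N(U)\|_0^2+b^2\|U\|_{3/2}^2\big)\le Cn^2 .
\tag{19}
$$

Let $q=\pi\varepsilon/2$. By (13) and (19), $\|W\|_0$ grows by at most $Cn\sqrt\varepsilon$ on any subinterval of $[0,T]$ of length at most $3q$. We may therefore assume $T>3q$ and prove (18) on $I=[0,T-3q]$.

For $t\in I$ and $k=0,1,2,3$, write $Q=\mathcal QU$ and set

$$
X_k(t)=U(t+kq),\qquad Y_k(t)=e^{-k\pi J/2}U(t)=Q(t)+(-\mathcal A)^kW(t).
$$

By (12), $\|X_k-Y_k\|_0\le\rho(t):=\int_t^{t+3q}\|N(U)\|_0$. By (19),

$$
\|\rho\|_{L^\infty(I)}\le Cn\sqrt\varepsilon,\qquad \|\rho\|_{L^2(I)}\le Cn\varepsilon .
\tag{20}
$$

For any quadruple $X=(X_0,\dots,X_3)$ define

$$
E(X)=\frac18\sum_{k=0}^1\|X_k-X_{k+2}\|_0^2,
$$

$$
\beta(X)=\frac18\sum_{k=0}^1\big((X_k-X_{k+2})\cdot\nabla(X_k+X_{k+2}),\ X_k-X_{k+2}\big)_0 .
$$

Each $X_k$ solves (5). The $L^2$ energy identity for a difference of solutions therefore gives

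$$
\frac d{dt}E(X)\le-\beta(X).
$$

**The cancellation.** Let $\mathcal AS$ be the Jacobian of $Q$. Then

$$
\beta(Y)=(W\cdot\nabla Q,W)_0+\big((\mathcal AW)\cdot\nabla Q,\mathcal AW\big)_0=\int(\mathcal AS+S\mathcal A)W\cdot W=0,
$$

because $\mathcal AS+S\mathcal A$ is skew-symmetric.

**The error.** Expand $\beta(X)-\beta(Y)$ by trilinearity. Each term has the form $(F_1\cdot\nabla F_2,F_3)_0$, where one factor is some $X_k-Y_k$ and the other two are among the $X_j,Y_j$. All factors are divergence-free, so exchanging $F_2$ and $F_3$ only changes the sign. We may thus assume that the derivative does not fall on $X_k-Y_k$.

Estimate that factor in $L^2$, the gradient in $L^3$, and the remaining factor in $L^6$. Since $\|Y_j\|_s=\|X_0\|_s$, we get

$$
|\beta(X)|=|\beta(X)-\beta(Y)|\le C\rho\,b\sum_{j=0}^3\|X_j\|_{3/2}.
$$

By (19), (20) and the Cauchy–Schwarz inequality, $E(X(t))\le E(X(0))+Cn^2\varepsilon$ on $I$.

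Finally, $\sqrt E$ is a seminorm and $E(Y)=\|W\|_0^2$. Hence

$$
\big|\sqrt{E(X)}-\|W\|_0\big|\le C\rho\le Cn\sqrt\varepsilon\quad\text{on }I.
$$

Using this at times $0$ and $t$ proves (18). $\square$
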